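\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dvg}{\mathrm{div}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\hh}{\hat h}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

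\title[A short proof of $L^p$-stability of ALE manifolds]{A short proof of the $L^p$-stability of Ricci-flat ALE manifolds under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"oncke and Petersen showed that integrable ALE manifolds with a parallel spinor are stable under Ricci flow in $L^q\cap L^\infty$ for $1<q<n$, and they obtained rates of convergence. We give a short proof of their theorem, including the rates.

The proof rests on a scalar differential inequality and a Liouville theorem. It needs no heat kernel estimates for the Lichnerowicz Laplacian, no Fredholm theory and no fixed point argument. The parallel spinor is used only through linear stability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ricci-flat metrics are the stationary points of the Ricci flow
\[
	\partial_t\bar g_t=-2\Ric_{\bar g_t},
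\]
and one would like to know when nearby flows converge to a Ricci-flat metric again. On a closed manifold, linear stability and integrability are sufficient, by work of \v Se\v sum \cite{Ses06} which exploits the spectral gap of the linearized operator. On an asymptotically locally Euclidean (ALE) manifold there is no gap, and the speed of convergence depends on the fall-off of the perturbation.

Euclidean space was treated by Schn\"urer, Schulze and Simon \cite{SSS08} and by Koch and Lamm \cite{KL12}. Deruelle and Kr\"oncke \cite{DK21} proved that linearly stable, integrable ALE manifolds are stable in $L^2\cap L^\infty$, and Deruelle and Ozuch \cite{DO23} approached the problem through a \L ojasiewicz inequality. Assuming a parallel spinor, Kr\"oncke and Petersen \cite{KP20} reached $L^q\cap L^\infty$ for all $q\in(1,n)$ and found convergence rates. They construct the flow, in a moving gauge, as a fixed point of an iteration built on their heat kernel estimates for the Lichnerowicz Laplacian \cite{KP22}.

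A simpler approach was recently found by Stolarski and Waldron \cite{SW26}. They establish an almost-orthogonality property of the Ricci-de Turck tensor, use it to prove stability in weighted H\"older spaces, and then pass to $L^q\cap L^\infty$ by further integral estimates. In their Theorem 1.3, the parallel spinor is replaced by linear stability and a decay assumption on the kernel. That theorem does not state convergence rates.

In this paper we prove the full theorem of Kr\"oncke and Petersen directly in $L^p$. Apart from the classical curvature decay of Ricci-flat ALE metrics, we use only short-time existence, interior estimates, Nash's bound for scalar heat equations and the spectral theorem.

\subsection{Geometric setup}

\begin{definition}
A complete Riemannian manifold $(M^n,\hh)$ is \emph{ALE} if the complement of a compact set has a chart onto $(\R^n\setminus\overline{B_1})/\Gamma$, for a finite group $\Gamma\subset SO(n)$ acting freely on the sphere, in which $\partial^j(\hh-g_{eucl})=O(|x|^{-\sigma-j})$ for some $\sigma>0$ and all $j\in\N_0$.
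\end{definition}

Let $\hh$ be Ricci-flat and ALE. Norms, derivatives and curvature refer to $\hh$ unless another metric is indicated, and all metrics are smooth. We write $L^{[q,\infty]}=L^q\cap L^\infty$. For a metric $g$, let $\Upsilon(g)=\n^g-\n$, and let $V(g)=\tr_g\Upsilon(g)$ be the de Turck vector field. The Lichnerowicz Laplacian of a Ricci-flat metric $h$ is $\Delta_{L,h}=(\n^h)^*\n^h-2\Rm_h$, acting on symmetric $2$-tensors. We put
\[
	\Delta_L=\Delta_{L,\hh},\qquad \K=\ker\Delta_L\cap L^{[2,\infty]}.
\]

\begin{definition}\label{def:int}
The metric $\hh$ is \emph{linearly stable} if $\Delta_L\geq0$ on $L^2$. It is \emph{integrable} if there are metrics $h_a$, for $a$ in a ball around $0\in\R^d$, with
\[
	h_0=\hh,\qquad \Ric_{h_a}=0,\qquad V(h_a)=0,
\]
such that $a\mapsto h_a-\hh$ is a smooth map into $L^{[2,\infty]}$ whose differential at $0$ is an isomorphism onto $\K$.
\end{definition}

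A metric with a parallel spinor is Ricci-flat and linearly stable \cite{Wan91,DWW05}. Integrability in the sense of \cite{KP20} requires, for each $p\in(1,\infty)$, that the metrics near $\hh$ with $\Ric=0$ and $V=0$ form a finite-dimensional submanifold tangent to $\ker\Delta_L\cap L^{[p,\infty]}$. A chart of this submanifold for $p=2$ is a family as in Definition \ref{def:int}.

\subsection{Main result}

By what was just said, the following statement contains \cite[Theorem 1.8]{KP20}.

\begin{thm}\label{thm:main}
Let $(M^n,\hh)$ be a linearly stable and integrable Ricci-flat ALE manifold, let $q\in(1,n)$, and let $\U$ be an $L^{[q,\infty]}$-neighbourhood of $\hh$ in the space of metrics. Then $\hh$ has an $L^{[q,\infty]}$-neighbourhood $\V\subset\U$ such that the following holds for all $g_0\in\V$.

The Ricci flow $\bar g_t$ starting at $g_0$ exists for all $t\geq0$. There are diffeomorphisms $\phi_t$ such that $g_t=\phi_t^*\bar g_t$ stays in $\U$ and converges, in $L^{[q,\infty]}$ and in every $C^j$, to a Ricci-flat metric $h_\infty$.

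If $g_0-\hh\in L^p$ for some $p\in(1,q]$, there is a smooth family of Ricci-flat metrics $h_t$ such that for all $t\geq1$, $j\in\N_0$, $r\in[p,\infty]$ and $\tau>0$,
\begin{itemize}
\item[(i)] $\norm{h_t-h_\infty}_{C^j}\leq Ct^{1-\frac np+\tau}$,
\item[(ii)] $\norm{\n^j(g_t-h_t)}_{L^r}\leq Ct^{-\frac n2\left(\frac1p-\frac1r\right)-\frac j2}$ if $j<\frac nr$,
\item[(iii)] $\norm{\n^j(g_t-h_t)}_{L^r}\leq Ct^{-\frac n{2p}+\tau}$ if $j\geq\frac nr$.
\end{itemize}
The constants depend only on $\hh,p,q,j,r,\tau$ and an upper bound for $\norm{g_0-\hh}_{L^p}$.
\end{thm}

\begin{rem}
The condition $j<\frac nr$ is the condition $\frac n2(\frac1p-\frac1r)+\frac j2<\frac n{2p}$ of \cite{KP20}. The dependence on $\norm{g_0-\hh}_{L^p}$ is present there too, see \cite[Section 6.2]{KP20}. As in that paper, $g_0$ need not have bounded curvature, and the Ricci flow is the one obtained from the Ricci-de Turck flow. We do not discuss the convergence of $\phi_t$, which is studied in \cite{KP20,SW26}, or the application to scalar curvature rigidity.
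\end{rem}

\subsection{Outline of the proof of stability}\label{subsec:outline}

We run the Ricci-de Turck flow with the fixed background $\hh$ and split it as $g_t=h_{a(t)}+k_t$. In \cite{KP20}, the remainder $k_t$ is kept $L^2$-orthogonal to the kernel of the moving operator $\Delta_{L,h_{a(t)}}$. This makes $\dot a$ quadratic in $k$, but it calls for a linear theory on moving subspaces. We impose fixed, compactly supported linear conditions on $k_t$ instead, as is common in the modulation theory of solitons. Then $\dot a$ is merely linear in $k$, but the decay of $k$ can be proved without knowing that $a(t)$ converges. There are three steps.

\subsubsection{A scalar inequality}
For a suitable constant $C$, the function $|k|+C|k|^2$ is a subsolution of a scalar heat equation. The source term is $O(|x|^{-n})$ times a quantity $m(t)$ which measures $k_t$ near the core of $M$. So all $L^r$-norms of $k$ are controlled by $m$, through scalar estimates alone. Convex functions of the metric were used to absorb gradient terms in \cite{Shi89,SSS08}. Ours grows linearly at $0$, and therefore serves all $p$ at once.

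\subsubsection{A Liouville theorem}
Conversely, $m$ is much smaller than the bound on $k$ that the first step returns. Otherwise, a limit of rescaled remainders would be a nonzero element of $\K$ satisfying our linear conditions. Together, the two steps give $|k_t|\leq Ct^{-n/2p}$. This use of a Liouville theorem follows Brendle and Kapouleas \cite[Section 5]{BK17}, see also \cite[Section 5]{DO24}. A compactness argument is also used for closed manifolds in \cite[Section 2]{SW26}. To prove the Liouville theorem, we show that ancient solutions are polynomials in time, as in \cite{LZ19,CM21}.

\subsubsection{The drift of the Ricci-flat part}
Finally, we freeze $h=h_{a(t_0)}$ and pair the flow with elements of $\ker\Delta_{L,h}$. The linear terms drop out, so $a$ drifts with average speed about $t^{-n/p}$. This is the only place where $p<n$ is needed, for the same reason as in \cite{KP20}.

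\subsection{Structure of the paper}
Section \ref{sec:family} collects standard estimates and describes the metrics $h_a$. The three steps are carried out in Sections \ref{sec:scalar}, \ref{sec:decay} and \ref{sec:conv}, and Theorem \ref{thm:main} is proved at the end of Section \ref{sec:conv}.

\section{Gauged Ricci-flat metrics}\label{sec:family}

\subsection{Conventions and interior estimates}

If $\Gamma$ is trivial, then $M=\R^n$ by the Bishop--Gromov theorem. The same holds if $n\leq3$, since $\hh$ is then flat with Euclidean volume growth. We postpone this easy case to the end of the paper and assume that $n\geq4$ and $\Gamma\neq\{1\}$. Constants may depend on $\hh$, the family $h_a$, and the exponents and orders of differentiation in question. They never depend on the flow or on its time of existence.

Fix a smooth function $\rho\geq1$ which equals $|x|$ near infinity. Then $|\n^j\Rm|\leq C_j\rho^{-2-j}$. By \cite{BKN89}, a Ricci-flat ALE metric is ALE of order $n-1$ in a suitable chart, so that
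\begin{equation}\label{eq:BKN}
	|\Rm|\leq C\rho^{-n-1}.
\end{equation}
Balls of radius $R$ have volume comparable to $R^n$, and the Euclidean-type Sobolev and Nash inequalities hold on $M$ \cite{SC02}. Fix $c\in(0,\frac12)$ such that, for every $x$, the injectivity radius at $x$ exceeds $2c\rho(x)$ and $\frac12\rho(x)\leq\rho\leq2\rho(x)$ on $B(x,2c\rho(x))$.

By \cite[Lemma 2.1]{Shi89}, the Ricci-de Turck operator has the form
\begin{equation}\label{eq:Q}
	Q(g):=-2\Ric_g+\Lie_{V(g)}g=\dvg(g^{-1}\n g)+g^{-1}*g^{-1}*\n g*\n g+g^{-1}*g*\Rm,
\end{equation}
where $\dvg(g^{-1}\n w)=\n_i(g^{il}\n_lw)$. An \emph{$\e$-flow} is a smooth solution of $\partial_tg=Q(g)$ on $M\times[0,T]$ with $|g-\hh|\leq\e$. We use two standard facts, valid for some $\e_0\in(0,\frac12)$ which we shall decrease finitely many times.

\begin{itemize}
\item[(A)] For each $\e\in(0,\e_0]$ there are $\e',T'>0$ such that every metric with $|g_0-\hh|\leq\e'$ is the initial value of an $\e$-flow on $[0,T']$. Every $\e_0$-flow satisfies
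\[
	|\n^jg|\leq C_j\min\{\rho,\sqrt t\}^{-j}.
\]
See \cite{Shi89,Sim02}, or \cite[Proposition 2.5]{Bam14} for the scale-invariant interior estimate.

\item[(B)] Let $\ell\leq c\rho(x)$ and $\Omega=B(x,\ell)\times[t-\ell^2,t]$. Let $\A$ be a linear second order operator on tensors whose principal part is scalar and uniformly elliptic. Suppose that its coefficients are bounded in every $C^j$ once $\Omega$ is rescaled to unit size. Then solutions of $\partial_tw=\A w$ satisfy the interior estimate
\[
	\ell^j|\n^jw|(x,t)\leq\frac{C_j}{|\Omega|}\int_\Omega|w|.
\]
\end{itemize}

For small $a$, the metrics $h_a$ are stationary $\e_0$-flows. If $g$ is an $\e_0$-flow and $h=h_a$ is fixed, then $w=g-h$ solves
\begin{equation}\label{eq:diff}
	\partial_tw=\A w,\qquad \A=\int_0^1DQ_{h+sw}\,ds.
\end{equation}
By (A), we may apply (B) to this equation whenever $\ell\leq c\min\{\rho(x),\sqrt t\}$. For stationary solutions, $\ell=c\rho(x)$ is allowed. Note also that, for constant $\ell$, averaging over balls of radius $\ell$ is bounded on every $L^r$, uniformly in $\ell$.

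For $h=h_a$, let $\beta_hw=\dvg_hw-\frac12d\,\tr_hw$, viewed as a vector field. We recall the identities, in which all operations refer to $h$,
\begin{equation}\label{eq:identities}
\begin{gathered}
	2D\Ric_hw=\Delta_{L,h}w+\Lie_{\beta_hw}h,\qquad DV_hw=\beta_hw-w^{il}\Upsilon(h)_{il},\\
	\beta_h(\Lie_Xh)=-\n^*\n X,\qquad \beta_h\Delta_{L,h}=\n^*\n\beta_h,\qquad \tr_h\Delta_{L,h}=\n^*\n\,\tr_h.
\end{gathered}
\end{equation}
Since $V(h)=0$, the first two give
\begin{equation}\label{eq:DQ}
	DQ_hw=-\Delta_{L,h}w-\Lie_Wh,\qquad W=w^{il}\Upsilon(h)_{il}.
\end{equation}
In particular, $DQ_{\hh}=-\Delta_L$.

\subsection{Asymptotics}

The next lemma is proved by the classical method of \cite{BKN89} and \cite[Theorem 2.7]{DK21}, in which the gauge condition removes the leading terms of an expansion at infinity. Decay of order $n$ is known in closely related forms \cite{KP22,KS22}. We include the proof because we need uniformity in $a$.

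\begin{lem}\label{lem:decay}
Let $h=h_a$ with $a$ small, and let $r\in[2,\infty)$. Suppose that a smooth symmetric $2$-tensor $v\in L^r$ satisfies either $\Delta_{L,h}v=0$, or $DQ_hv=0$ and $DV_hv=0$. Then
\[
	|\n^jv|\leq C_j\norm v_{L^r}\,\rho^{-n-j}\qquad\text{for all }j\in\N_0.
\]
\end{lem}

\begin{proof}
By (B) and H\"older's inequality, $|\n^j(h-\hh)|\leq C_j\rho^{-n/2-j}$. So the metrics $h_a$ are uniformly ALE in the chart of $\hh$, of some order $\sigma\in(0,1)$. Normalize $\norm v_{L^r}=1$. By (B), we have $|v|\leq C\rho^{-\mu}$ for $\mu=n/r$, and any such bound implies $|\n^jv|\leq C_j\rho^{-\mu-j}$. It remains to raise $\mu$ to $n$.

If $\Delta_{L,h}v=0$, then $\beta_hv$ is a decaying harmonic vector field by \eqref{eq:identities}, so it vanishes by the maximum principle. In the other case, $\beta_hv=v*\Upsilon(h)$. Lift $v$ to an exterior domain in $\R^n$, and let $\Delta_0$ and $\beta_0$ be the Euclidean operators. Given $\mu<n$, choose a non-integer $\nu\in[\mu+\frac\sigma2,\mu+\sigma]$. In both cases,
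\[
	\Delta_0v=O(|x|^{-\nu-2}),\qquad \beta_0v=O(|x|^{-\nu-1}).
\]
After a radial cut-off near the inner boundary, $v$ is the Newton potential of its Laplacian. Taylor expansion of the Newton kernel gives
\[
	v_{ij}=A_{ij}|x|^{2-n}+B_{ijl}\,\partial_l|x|^{2-n}+O\big(|x|^{-\min\{\nu,n\}}\big).
\]
This expansion may be differentiated once. The constant tensors $A$ and $B$ are $\Gamma$-invariant, and they occur only if $\nu>n-2$ and $\nu>n-1$, respectively.

Comparing orders, we see that $\beta_0$ annihilates each of the two leading terms. Let a bar denote the invertible operation $A\mapsto A-\frac12(\tr A)g_{eucl}$ in the indices $i,j$. From $\bar A_{ij}\partial_i|x|^{2-n}=0$ we get $A=0$. From $\bar B_{ijl}\partial_i\partial_l|x|^{2-n}=0$ we get $\bar B_{ijl}+\bar B_{lji}=y_j\delta_{il}$ for some vector $y$. This vector is $\Gamma$-invariant, hence zero. Thus $\bar B$ is symmetric in one pair of indices and antisymmetric in another, which forces $B=0$. We may therefore replace $\mu$ by $\min\{\nu,n\}$, and we reach $\mu=n$ after finitely many steps.
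\end{proof}

In part (iii) below, the passage from tangent vectors of the family to elements of the kernel by adding a Lie derivative is taken from \cite[Section 2.1]{KP20}.

\begin{prop}\label{prop:family}
The following hold for $a$ and $b$ in a small ball around $0$.
\begin{itemize}
\item[(i)] $\ker\Delta_L\cap L^n=\K$, and every $v\in\K$ satisfies $\n^jv=O(\rho^{-n-j})$.
\item[(ii)] $|\n^j(h_a-h_b)|\leq C_j|a-b|\,\rho^{-n-j}$.
\item[(iii)] For $h=h_a$ there are tensors $e_1,\dots,e_d$ with $|\n^je_i|\leq C_j\rho^{-n-j}$ such that, for $1<r<\infty$ and all $w\in W^{2,r}$,
\[
	(DQ_hw,e_i)_{L^2(h)}=0\qquad\text{and}\qquad |b-a|\leq C\max_i\big|(h_b-h_a,e_i)_{L^2(h)}\big|.
\]
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is the case $a=0$ of Lemma \ref{lem:decay}. All derivatives of $h_a(x)$ in $a$, and all derivatives in $x$, are locally bounded, so $h_a(x)$ is smooth in $(a,x)$. The tensors $v_i=\partial h_a/\partial a_i$ are bounded in $L^2$ and lie in the kernels of $D\Ric_h$, $DV_h$ and $DQ_h$. Lemma \ref{lem:decay} applies to them, and (ii) follows by integration in $a$.

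For (iii), note that $\beta_hv_i=v_i*\Upsilon(h)=O(|a|\rho^{-2n-1})$. The Sobolev inequality and the Riesz representation theorem provide a smooth vector field $X_i$ with
\[
	(\n^h)^*\n^hX_i=\beta_hv_i,\qquad\norm{\n^hX_i}_{L^2}\leq C|a|.
\]
Put $e_i=v_i+\Lie_{X_i}h$. Then $D\Ric_he_i=0$ and $\beta_he_i=0$, so $\Delta_{L,h}e_i=0$ by \eqref{eq:identities}. Since $e_i$ is bounded in $L^2$, Lemma \ref{lem:decay} gives the stated decay. The function $\tr_he_i$ is harmonic and decays, so it vanishes, and hence $\dvg_he_i=0$. Integration by parts now shows that $e_i$ is orthogonal to both terms in \eqref{eq:DQ}.

Finally, as $a\to0$, both $v_i$ and $e_i$ converge in $L^2$ to the basis $v_i|_{a=0}$ of $\K$. For small $a$ and $a'$, the matrix $(\partial_lh_{a'},e_i)_{L^2(h)}$ is therefore close to a fixed invertible Gram matrix. Integrating in $a'$ along the segment from $a$ to $b$ gives the last inequality.
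\end{proof}

\subsection{A local projection}

Choose compactly supported smooth tensors $\xi_1,\dots,\xi_d$ such that the linear map
\[
	\pi(v)=\big((v,\xi_1)_{L^2},\dots,(v,\xi_d)_{L^2}\big)\in\R^d
\]
is injective on $\K$. By the inverse function theorem, we may reparametrize the family so that $\pi(h_a-\hh)=a$. For an $\e_0$-flow $g$, we define
\[
	a(t)=\pi(g_t-\hh),\qquad k_t=g_t-h_{a(t)},\qquad m(t)=\sup_M\rho^{-1}\big(|k_t|+|\n k_t|\big).
\]
Then $\pi(k_t)=0$ and $|a(t)|+|k_t|\leq C\norm{g_t-\hh}_{L^\infty}$. Moreover $\dot a=\pi(\A k_t)$, with $\A$ as in \eqref{eq:diff} for $h=h_{a(t)}$. For $t\geq1$, the coefficients of $\A$ are bounded in every $C^j$ by (A). Moving $\A$ onto the $\xi_i$, we obtain
\begin{equation}\label{eq:adot}
	|\dot a(t)|\leq C\int_{\bigcup_i\operatorname{supp}\xi_i}|k_t|\leq Cm(t),\qquad t\geq1.
\end{equation}

\section{A scalar inequality for the Ricci-de Turck flow}\label{sec:scalar}

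Let $g$ be an $\e_0$-flow, and let $P_{s,t}$ be the solution operator of the scalar equation $\partial_tu=\dvg(g^{-1}\n u)$ from time $s$ to time $t$. It preserves positivity, and
\begin{equation}\label{eq:Nash}
	\norm{P_{s,t}u}_{L^r}\leq C(t-s)^{-\frac n2\left(\frac1p-\frac1r\right)}\norm u_{L^p},\qquad1\leq p\leq r\leq\infty.
\end{equation}
This is Nash's estimate \cite{Nas58}, which needs only uniform ellipticity. Indeed, $P_{s,t}$ and its adjoint are contractions on $L^1$ and $L^\infty$, and the Nash inequality gives
\[
	\tfrac d{dt}\norm u_{L^2}^2\leq-C^{-1}\norm u_{L^2}^{2+4/n}\norm u_{L^1}^{-4/n}
\]
along solutions. This proves the case $(p,r)=(1,2)$, and the others follow by duality and interpolation. The comparison principle holds for bounded subsolutions, because $\rho+C(t+\sqrt t)$ is a proper supersolution by (A).

Let $h=h_b$ and $k=g-h$. Subtract $Q(h)=0$ from \eqref{eq:Q}. The difference $Q(g)-\dvg(g^{-1}\n k)$ is then a sum of terms bounded by multiples of $|\n k|^2$, $|\n h||\n k|$ and $(|\n h|^2+|\n^2h|+|\Rm|)|k|$. By \eqref{eq:BKN} and Proposition \ref{prop:family} (ii),
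\begin{equation}\label{eq:error}
	\big|Q(g)-\dvg(g^{-1}\n k)\big|\leq C_0|\n k|^2+C\rho^{-n-1}\big(|k|+|b||\n k|\big),
\end{equation}
where $C_0=C_0(n)$. The next lemma disposes of the quadratic term.

\begin{lem}\label{lem:convex}
Let $k$ be a smooth time-dependent tensor with $|k|\leq\frac1{4C_0}$ and
\[
	\big|\partial_tk-\dvg(g^{-1}\n k)\big|\leq C_0|\n k|^2+f
\]
on $M\times[t_0,T]$, where $f\geq0$ is bounded and continuous. Then
\[
	|k_t|\leq2P_{t_0,t}|k_{t_0}|+2\int_{t_0}^tP_{s,t}f_s\,ds.
\]
\end{lem}

\begin{proof}
For $\eta>0$, let $F(k)=\sqrt{\eta^2+|k|^2}-\eta+2C_0|k|^2$. On each fibre, $D^2F\geq4C_0$. Where $|k|\leq\frac1{4C_0}$, we also have $|DF|\leq2$ and $F\leq2|k|$. Since $g^{-1}\geq\frac12\hh^{-1}$, the function $u=F(k)$ satisfies
\begin{align*}
	\partial_tu-\dvg(g^{-1}\n u)&=DF\big(\partial_tk-\dvg(g^{-1}\n k)\big)-g^{il}D^2F(\n_ik,\n_lk)\\
	&\leq2C_0|\n k|^2+2f-2C_0|\n k|^2=2f.
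\end{align*}
Apply the comparison principle and let $\eta\to0$.
\end{proof}

We decrease $\e_0$ so that $g_t-\hh$ and $k_t$ are bounded by $\frac1{4C_0}$. For $p\in(1,\infty)$, we write
\[
	\delta_p=\norm{g_0-\hh}_{L^p}+\norm{g_0-\hh}_{L^\infty}.
\]

\begin{cor}\label{cor:scalar}
Let $g$ be an $\e_0$-flow and $r\in[p,\infty]$. Then $\norm{g_t-\hh}_{L^r}\leq Ce^{Ct}\delta_p$ for all $t$. For $t\geq1$,
\begin{gather}
	|a(t)|+m(t)+\norm{k_t}_{W^{j,r}}\leq Ce^{Ct}\delta_p,\label{eq:short}\\
	|k_t|\leq2P_{1,t}|k_1|+C\int_1^tm(s)\,P_{s,t}(\rho^{-n})\,ds.\label{eq:Duhamel}
\end{gather}
\end{cor}

\begin{proof}
By \eqref{eq:error} with $b=0$, Lemma \ref{lem:convex} applies to $g-\hh$ with $f=C|g-\hh|$. Iterating the resulting inequality gives $|g_t-\hh|\leq2e^{Ct}P_{0,t}|g_0-\hh|$, which implies the first claim. Then (B) with $\ell=c$ bounds $g_t-\hh$ in $W^{j,r}$ for $t\geq1$, and \eqref{eq:short} follows from Proposition \ref{prop:family} (ii).

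Next, $\partial_tk_t=Q(g_t)-\partial_th_{a(t)}$, and $|\partial_th_{a(t)}|\leq Cm(t)\rho^{-n}$ by \eqref{eq:adot}. So by \eqref{eq:error} with $b=a(t)$, Lemma \ref{lem:convex} applies to $k_t$ on $[1,T]$ with $f=Cm(t)\rho^{-n}$.
\end{proof}

\section{Decay of the remainder}\label{sec:decay}

\subsection{A Liouville theorem}

Linear stability is used only in the following lemma.

\begin{lem}\label{lem:Liouville}
Let $w$ be a smooth solution of $\partial_tw+\Delta_Lw=0$ on $M\times(-\infty,0]$ with $\norm{w_t}_{L^n}\leq C(1+|t|)$. Then $w$ is independent of $t$ and belongs to $\K$.
\end{lem}

\begin{proof}
By (B) with $\ell=c\rho$, we have $|\n^jw_t|\leq C_j(1+|t|)\rho^{1-j}$. Hence $v=\partial_t^nw=(-\Delta_L)^nw$ satisfies $|\n^jv_t|\leq C_j(1+|t|)\rho^{1-2n-j}$. So $v$ is a solution in $L^2$, with values in the domain of $\Delta_L$, and $v_t=e^{-s\Delta_L}v_{t-s}$ for all $s>0$. As $\Delta_L\geq0$, the spectral theorem gives
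\[
	\norm{\partial_t^2v_t}_{L^2}=\norm{\Delta_L^2e^{-s\Delta_L}v_{t-s}}_{L^2}\leq Cs^{-2}(1+|t|+s)\longrightarrow0\qquad(s\to\infty).
\]
Thus $w$ is a polynomial in $t$. By the growth assumption, $w=w'+tw''$ with $w',w''\in L^n$, and the equation becomes $\Delta_Lw''=0$ and $\Delta_Lw'=-w''$. By Proposition \ref{prop:family} (i), $\n^jw''=O(\rho^{-n-j})$. Integrating by parts against a cut-off of $w''$, we find
\[
	\norm{w''}_{L^2}^2=-(\Delta_Lw',w'')_{L^2}=-(w',\Delta_Lw'')_{L^2}=0.
\]
Hence $w=w'\in\ker\Delta_L\cap L^n=\K$.
\end{proof}

\begin{lem}\label{lem:inner}
For every $\theta>0$ there is $S\geq1/\e_0$ with the following property. Let $g$ be a $\frac1S$-flow on $[0,t_0]$, where $t_0\geq S+1$, and let $\mu>0$. If
\[
	\big\lVert\big(|k_t|-\tfrac\mu S\big)_+\big\rVert_{L^n}\leq\mu\qquad\text{for all }t\in[t_0-S,t_0],
\]
then $m(t_0)\leq\theta\mu$.
\end{lem}

\begin{proof}
If not, then for some $\theta>0$ and every large integer $S$ there is a counterexample $(g,t_0,\mu)$. Define
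\[
	w_s=\mu^{-1}\big(g_{t_0+s}-h_{a(t_0)}\big),\qquad s\in[-S,0].
\]
For $t\in[t_0-S,t_0]$, the integral of $|k_t|$ over a set of bounded volume is at most $C\mu$. So $|\dot a|\leq C\mu$ by \eqref{eq:adot}, and Proposition \ref{prop:family} (ii) gives
\begin{equation}\label{eq:wbound}
	|w_s|\leq\mu^{-1}|k_{t_0+s}|+C|s|\rho^{-n}.
\end{equation}
The tensor $w$ solves \eqref{eq:diff}. By (B) with $\ell=c$, it follows that $|\n^jw_s|\leq C_j(1+|s|)$ for $s\geq1-S$, uniformly in $S$.

As $S\to\infty$, the metrics $g_{t_0+s}$ and $h_{a(t_0)}$ tend to $\hh$ uniformly, and hence smoothly by (A). Therefore $\A\to-\Delta_L$. A subsequence of the $w$ converges, smoothly on compact sets, to a solution $w^\infty$ of $\partial_sw^\infty+\Delta_Lw^\infty=0$ on $M\times(-\infty,0]$. By \eqref{eq:wbound} and Fatou's lemma, $\norm{w^\infty_s}_{L^n}\leq C(1+|s|)$. Lemma \ref{lem:Liouville} shows that $w_0^\infty\in\K$. Since $w_0=k_{t_0}/\mu$, we also have $\pi(w_0^\infty)=0$, and so $w_0^\infty=0$.

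On the other hand, $\rho^{-1}(|w_0|+|\n w_0|)>\theta$ at some point. As $|w_0|+|\n w_0|\leq C$, this point lies in the fixed compact set $\{\rho\leq C/\theta\}$. This contradicts $w_0^\infty=0$.
\end{proof}

\subsection{The decay rates}

\begin{prop}\label{prop:decay}
There is $\e\in(0,\e_0]$, independent of $p$, such that the following holds. Let $p\in(1,\infty)$ and $\alpha=\frac n{2p}$, and let $g$ be an $\e$-flow on $[0,T]$ with $\delta_p<\infty$. Then for $t\in[1,T]$, $r\in[p,\infty]$ and $j\in\N_0$,
\[
	\norm{\n^jk_t}_{L^r}\leq C\delta_p\,t^{-\alpha}\cdot
	\begin{cases}
		t^{\frac n{2r}-\frac j2}&\text{if }j<\frac nr,\\
		\log(1+t)&\text{if }j=\frac nr>0,\\
		1&\text{otherwise}.
	\end{cases}
\]
If the flow is defined for all time, then also $\norm{k_t}_{L^p}\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:short}, we may assume $t\geq2$. Let $A=\sup_{1\leq t\leq T}t^\alpha m(t)$, which is finite.

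\emph{Step 1: $k$ is controlled by $A$.} Since $\rho^{-n}\in L^{p'}$ for all $p'>1$, the estimate \eqref{eq:Nash} gives
\begin{equation}\label{eq:source}
	\norm{P_{s,t}(\rho^{-n})}_{L^r}\leq C_\kappa(1+t-s)^{-\kappa+\frac n{2r}}\qquad\text{whenever }\tfrac n{2r}\leq\kappa<\tfrac n2.
\end{equation}
Choose $\gamma>0$ so small that $\kappa=\max\{1,\alpha\}+2\gamma<\frac n2$. Split the integral in \eqref{eq:Duhamel} at $s=t/2$, and write
\[
	|k_t|\leq2P_{1,t}|k_1|+y_t+z_t,
\]
where $y_t$ comes from $[1,t/2]$ and $z_t$ from $[t/2,t]$. For $r\in[p,\infty]$, we obtain from \eqref{eq:Nash}, \eqref{eq:short} and \eqref{eq:source} that
\begin{equation}\label{eq:three}
\begin{aligned}
	\norm{P_{1,t}|k_1|}_{L^r}&\leq C\delta_p\,t^{-\alpha+\frac n{2r}},\\
	\norm{y_t}_{L^r}&\leq CA\,t^{-\kappa+\frac n{2r}}\int_1^ts^{-\alpha}\,ds\leq CA\,t^{-\alpha+\frac n{2r}-\gamma},\\
	\norm{z_t}_{L^r}&\leq CA\,t^{-\alpha}\int_0^t(1+s)^{-\kappa+\frac n{2r}}\,ds\leq CA\,t^{-\alpha}\big(1+t^{\frac n{2r}-\gamma}\big).
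\end{aligned}
\end{equation}
We estimate $z_t$ once more, now using \eqref{eq:source} with $r=n$ and $\kappa=\frac n2-\frac14$. The exponent in \eqref{eq:source} is then at most $-\frac54$, and $2^\alpha\leq2^{n/2}$. Hence
\begin{equation}\label{eq:z}
	\norm{z_t}_{L^n}\leq C_1A\,t^{-\alpha},\qquad\text{with $C_1$ independent of $p$.}
\end{equation}

\emph{Step 2: the bound on $A$.} Let $S$ be given by Lemma \ref{lem:inner} for $\theta=(2^{n/2+2}C_1)^{-1}$, and put $\e=1/S$. This choice does not depend on $p$. Let $t_0\in[2S,T]$, so that $[t_0-S,t_0]\subset[t_0/2,t_0]$. By the first two lines of \eqref{eq:three} with $r=\infty$, and by \eqref{eq:z}, the hypothesis of Lemma \ref{lem:inner} holds with
\[
	\mu=t_0^{-\alpha}\Big(2^{n/2}C_1A+CS\big(\delta_p+At_0^{-\gamma}\big)\Big).
\]
Therefore
\[
	t_0^\alpha m(t_0)\leq\tfrac14A+C\big(\delta_p+At_0^{-\gamma}\big).
\]
This is at most $\frac12A+C\delta_p$ once $t_0$ exceeds some time $T_p\geq2S$ which depends on $p$ but not on the flow. For $t_0\leq T_p$, we have $t_0^\alpha m(t_0)\leq C\delta_p$ by \eqref{eq:short}. Taking the supremum over $t_0$, we conclude that $A\leq C\delta_p$.

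Now \eqref{eq:three} gives the case $j=0$. It also shows that $\norm{y_t+z_t}_{L^p}\to0$ for a flow defined for all time. Moreover $\norm{P_{1,t}|k_1|}_{L^p}\to0$, by \eqref{eq:Nash} and the density of $L^1\cap L^p$ in $L^p$. This proves the last assertion.

\emph{Step 3: derivatives.} Fix $t$, and let $\ell=c\min\{\rho(x),\sqrt t\}$ and $w_s=g_s-h_{a(t)}$, so that $w_t=k_t$. For $s\in[t-\ell^2,t]$, we have $|a(s)-a(t)|\leq C\delta_pt^{-\alpha}\ell^2$ by \eqref{eq:adot} and Step 2. Applying (B) to $w$ yields
\[
	\ell^j|\n^jk_t|(x)\leq\frac C{|\Omega|}\int_\Omega|k|+C\delta_p\,t^{-\alpha}\ell^2\rho(x)^{-n}.
\]
On $\{\rho\leq\sqrt t\}$, we bound $k$ in $L^\infty$ and get $|\n^jk_t|\leq C\delta_pt^{-\alpha}\rho^{-j}$. On $\{\rho\geq\sqrt t\}$, the radius $\ell=c\sqrt t$ is constant and we take $L^r$-norms, using that $\norm{t\rho^{-n}}_{L^r(\rho\geq\sqrt t)}\leq Ct^{n/2r}$. Altogether,
\[
	\norm{\n^jk_t}_{L^r}\leq C\delta_p\,t^{-\alpha}\Big(\norm{\rho^{-j}}_{L^r(\rho\leq\sqrt t)}+t^{\frac n{2r}-\frac j2}\Big),
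\]
and the three cases follow by evaluating the norm of $\rho^{-j}$.
\end{proof}

\section{Long-time existence and convergence}\label{sec:conv}

From now on, $\e$ is the constant of Proposition \ref{prop:decay}.

\subsection{The drift of the Ricci-flat part}

\begin{prop}\label{prop:drift}
Let $p\in(1,n)$, $\alpha=\frac n{2p}$ and $0<\tau<\min\{\frac12,\alpha-\frac12\}$. Every $\e$-flow on $[0,T]$ with $\delta_p<\infty$ satisfies
\[
	|a(t')-a(t)|\leq C\big(\delta_p\,t^{-\alpha+\tau}+\delta_p^2\,t^{1-2\alpha+2\tau}\big),\qquad1\leq t\leq t'\leq T.
\]
\end{prop}

\begin{proof}
By \eqref{eq:short}, we may assume $\delta_p>0$. Let $r=\frac n{2\tau}>n$. Proposition \ref{prop:decay} gives
\[
	\norm{k_s}_{W^{2,r}}\leq\mu(s):=C\delta_p\,s^{-\alpha+\tau}.
\]
Fix $t_0\in[1,T]$ and $h=h_{a(t_0)}$, and let $e_i$ be as in Proposition \ref{prop:family} (iii). For $s\geq t_0$, put
\[
	w_s=g_s-h=k_s+(h_{a(s)}-h),\qquad b(s)=|a(s)-a(t_0)|.
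\]
Then $\norm{w_s}_{W^{2,r}}\leq\mu(t_0)+Cb(s)$ and $|(k_s,e_i)_{L^2(h)}|\leq C\mu(t_0)$. The tensor $Q(g)$ is a smooth function of the $2$-jet of $g$, and these jets are bounded for $s\geq1$. Hence
\[
	|Q(h+w)-DQ_hw|\leq C\big(|w|+|\n w|+|\n^2w|\big)^2.
\]
Since $e_i$ is orthogonal to $DQ_hw$ and bounded in $L^{r/(r-2)}$, it follows that
\[
	\Big|\frac d{ds}(w_s,e_i)_{L^2(h)}\Big|\leq C\norm{w_s}_{W^{2,r}}^2.
\]
We integrate this and use the last inequality of Proposition \ref{prop:family} (iii) to get
\[
	b(s)\leq C_2\mu(t_0)+C_2\int_{t_0}^s\big(\mu(t_0)^2+b(s')^2\big)\,ds'.
\]
Put $c_2=(2+4C_2^2)^{-1}$. As $b(t_0)=0$, a continuity argument shows that
\begin{equation}\label{eq:step}
	b(s)\leq2C_2\,\mu(t_0)\qquad\text{as long as }s-t_0\leq c_2/\mu(t_0).
\end{equation}

Now let $t_0=t$ and $t_{l+1}=t_l+\min\{t_l,c_2/\mu(t_l)\}$. Then $t_l\to\infty$, and $\mu$ is comparable to $\mu(t_l)$ on $[t_l,t_{l+1}]$. Whichever term attains the minimum, we have
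\[
	\mu(t_l)\leq C\int_{t_l}^{t_{l+1}}\Big(\frac{\mu(s)}s+\mu(s)^2\Big)\,ds.
\]
Applying \eqref{eq:step} on each of these intervals up to time $t'$ and summing, we obtain
\[
	|a(t')-a(t)|\leq C\int_t^\infty\Big(\frac{\mu(s)}s+\mu(s)^2\Big)\,ds.
\]
The integral converges because $2\alpha-2\tau>1$, and evaluating it gives the claim.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\delta_q\leq1$. We apply Corollary \ref{cor:scalar} for $t\leq1$, and Propositions \ref{prop:decay} and \ref{prop:drift} with $p=q$ for $t\geq1$. They show that every $\e$-flow on $[0,T]$ starting at $g_0$ satisfies
\[
	\norm{g_t-\hh}_{L^q}+\norm{g_t-\hh}_{L^\infty}\leq C_3\delta_q,
\]
where $C_3\geq1$ is independent of $T$. Let $\e'$ and $T'$ be as in (A). Choose $\delta\in(0,1)$ so that $C_3\delta\leq\e'$ and the $L^{[q,\infty]}$-ball of radius $C_3\delta$ around $\hh$ lies in $\U$, and let $\V=\{g_0:\delta_q<\delta\}$. For $g_0\in\V$, (A) provides an $\e$-flow on $[0,T']$. By the estimate above, it can be extended by time $T'$ again and again. So we obtain an $\e$-flow on $[0,\infty)$ which stays in $\U$.

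By Proposition \ref{prop:drift}, $a(t)$ converges to some $a_\infty$, and we set $h_\infty=h_{a_\infty}$. Propositions \ref{prop:family} (ii) and \ref{prop:decay} show that $g_t\to h_\infty$ in $L^{[q,\infty]}$ and in every $C^j$. The vector field $V(g_t)$ is smooth on $M\times[0,\infty)$, and $|V(g_t)|\leq C(1+t^{-1/2})$ by (A). Hence $-V(g_t)$ generates diffeomorphisms $\psi_t$ with $\psi_0=\mathrm{id}$. Then $\bar g_t=\psi_t^*g_t$ is a Ricci flow starting at $g_0$, and we take $\phi_t=\psi_t^{-1}$.

Now assume that $g_0-\hh\in L^p$ with $p\in(1,q]$. Since $\e$ does not depend on $p$, both propositions apply to the same flow with exponent $p$. Proposition \ref{prop:decay} gives (ii) and (iii) with $h_{a(t)}$ in place of $h_t$. By Propositions \ref{prop:drift} and \ref{prop:family} (ii), for all $j\in\N_0$, $r\in[p,\infty]$ and $\tau>0$,
\begin{equation}\label{eq:final}
	\norm{\n^j(h_{a(t)}-h_\infty)}_{L^r}\leq C\big(t^{-\frac n{2p}+\tau}+t^{1-\frac np+\tau}\big).
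\end{equation}
If $p\geq\frac n2$, the second term dominates. Then \eqref{eq:final} gives (i) for $h_t=h_{a(t)}$, and we are done. If $p<\frac n2$, the first term dominates, and we take the constant family $h_t=h_\infty$. Then (i) is trivial, while (ii) and (iii) follow from Proposition \ref{prop:decay}, \eqref{eq:final} and the triangle inequality. For (ii), we use \eqref{eq:final} with $\tau=\frac n{2r}-\frac j2>0$.

It remains to treat $M=\R^n$, $n\geq2$. Here we take $a\equiv0$, $h_t=h_\infty=\hh$ and $k_t=g_t-\hh$. Only the quadratic term is present in \eqref{eq:error}, so Lemma \ref{lem:convex} gives $|k_t|\leq2P_{0,t}|k_0|$. By \eqref{eq:Nash}, this is the case $j=0$ of Proposition \ref{prop:decay}, including the convergence in $L^p$. Step 3 of its proof applies with $w=k$, and the argument above goes through without Proposition \ref{prop:drift}.
\end{proof}

\end{document}
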